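# On broken nodal lines in cavities with a movable point-like perturbation: an asymptotic law for rectangular cavities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the wave patterns obtained from the resonance shifts of a movable point scatterer, whose nodal lines are known to break for nearly degenerate states. An exact criterion locates the breaks in any cavity and shows that two adjacent resonances restore the nodal set. For rectangular cavities at high frequency and weak coupling we determine how much nodal length is lost, with all poles of the Green function retained. For most side ratios the mean lost fraction is asymptotic to $1/(4\pi|D|)$, where $D$ is the inverse coupling. For a fixed scatterer at energy $X$ this is $1/\ln X$. We also obtain the distribution of the loss among the modes.

## 1. Introduction

A billiard with a point scatterer [1, 2] is the standard model of a flat microwave cavity probed by a thin antenna or a small perturber [3–5]. As the probe moves, the shift of an isolated resonance traces the square of the wavefunction. Tudorovskiy, Kuhl and Stöckmann [6] found that for nearly degenerate states the measured nodal lines are interrupted by "bridges". They explained this by keeping two poles of the renormalized Green function and assuming that the others can be neglected. Earlier, Cheon and Shigehara [7] had shown that the level crossings produced by a movable scatterer lie on nodal lines, and had located them by the secular equation. For a scatterer at rest, close pairs of levels are known to produce localized eigenfunctions [8], and the mean shift on a torus is known to be at most of order $1/\ln X$ [9].

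To our knowledge, neither the accuracy of the two-pole picture nor the amount of lost nodal length has been determined. The first question is not a formality. At energy $X$ the moduli of the neglected terms add up to at least the order $\ln X$, which is the size of the inverse coupling of a fixed scatterer.

The purpose of this paper is to answer both questions for rectangular cavities. We regard the Green function, evaluated at an eigenvalue, as a function of the side ratio and apply Boole's identity [10]. Aizenman and Warzel [11] relate the same identity to the Cauchy distribution of resolvents in the energy variable. We also use the Poissonian pair correlation of the levels, established for flat tori by Sarnak and by Eskin, Margulis and Mozes [12], in the small-scale form due to Blomer and Radziwiłł [13]. Finally, we need to know that close triplets of levels are rare. The averaged triple correlation theorem of [14] concerns general flat tori, among which rectangles form a null set, so we prove the required bound by the method of [15].

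Section 2 states the results and Section 3 recalls the general theory. Section 4 derives the exact criterion and an expansion in the side ratio. Section 5 proves the asymptotic law. The Appendix contains a lattice point estimate.

## 2. Set-up and results

We work in the zero-width approximation of [6]. Let $E_1\le E_2\le\dots$ be the Dirichlet eigenvalues of a bounded planar Lipschitz cavity, $\psi_j$ real orthonormal eigenfunctions, and $G$ the Green function. A scatterer at $\mathbf R$ with scattering length $\beta$ is described by

$$
\xi(\mathbf R;z)=\lim_{\mathbf r\to\mathbf R}\Big[G(\mathbf r,\mathbf R;z)+\frac1{2\pi}\ln\frac{|\mathbf r-\mathbf R|}{\beta}\Big].
$$

The perturbed eigenvalues satisfy $\lambda_{j-1}(\mathbf R)\le E_j\le\lambda_j(\mathbf R)$. The level $E_j$ thus has two shift patterns,

$$
s_j^+=\lambda_j-E_j,\qquad s_j^-=E_j-\lambda_{j-1}.
$$

**Theorem 1.** *If $E_j$ is simple, then $s_j^\pm(\mathbf R)=0$ if and only if $\psi_j(\mathbf R)=0$ and $\pm\xi(\mathbf R;E_j)\ge0$. In particular, the nodal set of $\psi_j$ is exactly the zero set of $s_j^+s_j^-$.*

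This is an elementary complement to [7]. It is the starting point for the main result, Theorem 2.

Consider the rectangle $(0,\pi)\times(0,\pi/\sqrt\alpha)$, of area $A=\pi^2/\sqrt\alpha$. Put $u=x$ and $v=\sqrt\alpha\,y$. The mode $P=(n,m)$ has

$$
E_P=n^2+\alpha m^2,\qquad \psi_P^2=w_P/A,\qquad w_P=4\sin^2 nu\,\sin^2 mv .
$$

For irrational $\alpha$ all levels are simple. We write $\langle\cdot\rangle$ for the mean over the modes with $X<E_P\le2X$. The inverse coupling in this range is

$$
D=-\frac1{2\pi}\ln\frac{e^{\gamma}\beta\sqrt X}{2},\qquad t=|D|,\qquad \sigma=\operatorname{sign}D,
$$

where $\gamma$ is Euler's constant. An isolated resonance is shifted by approximately $\psi_P^2/D$, so the measured pattern is $s_P^\sigma$.

The *bridges* of $P$ are the nodal points at which $s_P^\sigma>0$. Let $B_P$ be the fraction of the nodal length that they occupy. The *neighbour* $\hat P$ is the next level below $E_P$ if $\sigma=+1$, and the next level above if $\sigma=-1$. Put $\Delta_P=|E_P-E_{\hat P}|$. Let $e_P$ be the fraction of the nodal length on which the following two-level rule fails:

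$$
\mathbf R\text{ lies on a bridge}\iff \psi_{\hat P}^2(\mathbf R)>t\Delta_P. \tag{1}
$$

Finally, for $s\ge0$ define

$$
h(s)=\pi^{-2}\,\big|\{(U,V)\in(0,\pi)^2:\ 4\sin^2U\sin^2V>s\}\big|.
$$

This function decreases continuously from $h(0)=1$ to $h(4)=0$, vanishes for $s\ge4$, and has integral $1$.

**Theorem 2.** *Let $I\subset(0,\infty)$ be a compact interval. Let $X\to\infty$, with $\beta$ fixed or depending on $X$, in such a way that $t\to\infty$. Then*

$$
\int_I\langle e_P\rangle\,d\alpha=o(1/t),\qquad \int_I\big\langle|B_P-h(At\Delta_P)|\big\rangle\,d\alpha=o(1/t). \tag{2}
$$

*Suppose also that $t\le X^{1-\eta}$ for some fixed $\eta>0$. Then for every Lipschitz function $\Phi$ on $[0,1]$ with $\Phi(0)=0$,*

$$
4\pi t\,\langle\Phi(B_P)\rangle\longrightarrow\int_0^4\Phi(h(s))\,ds\qquad\text{in measure on }\alpha\in I. \tag{3}
$$

Taking $\Phi(y)=y$ gives, in the same sense,

$$
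\langle B_P\rangle\sim\frac1{4\pi|D|},\qquad\text{and for fixed }\beta,\qquad \langle B_P\rangle\sim\frac1{\ln X}. \tag{4}
$$

The last expression depends neither on the side ratio nor on the scatterer. Approximating a step function from both sides in (3) shows that, for $0<y<1$, the proportion of modes that lose more than the fraction $y$ of their nodal length is asymptotic to $h^{-1}(y)/(4\pi|D|)$.

## 3. Outline of the general theory

We use the following standard facts [2, 5, 6]. The renormalized Green function satisfies

$$
\xi(\mathbf R;z)=\xi(\mathbf R;z_0)+\sum_j\psi_j^2(\mathbf R)\Big(\frac1{E_j-z}-\frac1{E_j-z_0}\Big). \tag{5}
$$

It increases strictly between its poles and tends to $-\infty$ as $z\to-\infty$. Unperturbed eigenfunctions that vanish at $\mathbf R$ remain eigenfunctions. Each zero of $\xi(\mathbf R;\cdot)$ adds one further eigenvalue, and there are no others.

At $z=-X$ the Green function of the plane is $K_0(\sqrt X|\mathbf r-\mathbf R|)/2\pi$, whose renormalized value is $D$. The maximum principle, applied to its difference from $G$, gives

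$$
0\le D-\xi(\mathbf R;-X)\le\frac1{2\pi}K_0\big(\sqrt X\,\operatorname{dist}(\mathbf R,\text{wall})\big). \tag{6}
$$

## 4. Wavefunction probing with all poles retained

### 4.1. Zeros of the resonance shift

Let $z$ belong to neither spectrum. The number of perturbed eigenvalues below $z$ is

$$
\#\{i:E_i<z\}+\mathbf 1[\xi(\mathbf R;z)>0]. \tag{7}
$$

Indeed, both counts vanish for large negative $z$. At a pole coming from a level of multiplicity $d$, both increase by $d-1$. At a level that is not a pole, both increase by $d$. At a zero of $\xi$, both gain one more unit. Formula (7) also gives the interlacing stated in Section 2.

Let $E_j$ be simple. By (7), $\lambda_j=E_j$ holds exactly when $\xi>0$ immediately to the right of $E_j$. If $\psi_j(\mathbf R)\ne0$, then $\xi\to-\infty$ there. If $\psi_j(\mathbf R)=0$, then $\xi$ is regular and strictly increasing, and the condition reads $\xi(\mathbf R;E_j)\ge0$.

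Likewise, $\lambda_{j-1}=E_j$ holds exactly when $\xi<0$ immediately to the left of $E_j$, that is, when $\psi_j(\mathbf R)=0$ and $\xi(\mathbf R;E_j)\le0$. This proves Theorem 1.

The argument uses only (5) and the facts stated directly after it. It therefore applies also to a cavity containing further fixed scatterers, with $E_j$ and $\psi_j$ referring to that cavity.

In particular, the bridges of $P$ are the nodal points with $\sigma\xi(\mathbf R;E_P)<0$.

### 4.2. Poles in the side ratio

Write $N=\sqrt X$, $I=[\alpha_-,\alpha_+]$ and $J=[\alpha_-/2,2\alpha_+]$. Constants implied by $\ll$, $\asymp$ and $O$ depend only on $I$, unless a subscript indicates otherwise.

Let $\mathcal M$ be the set of modes with $X<E_P\le2X$ for some $\alpha\in I$. Choose $C$ so that, for $P\in\mathcal M$ and $\alpha\in J$, every mode with energy in $[E_P/2,2E_P]$ belongs to

$$
\mathcal L=\{(p,q):N/C\le\max(p,q)\le CN\}.
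$$

For distinct modes $P=(n,m)$ and $P'=(p,q)$ in $\mathcal L$ put

$$
a=p^2-n^2,\qquad b=q^2-m^2,\qquad\text{so that}\quad E_{P'}-E_P=a+\alpha b .
$$

Fix $P$, say with $n\ge N/C$; the other case is symmetric. For $H\ge1$ there are $O(1+H/N)$ values of $p$ with $|a|\le H$, and $O(\sqrt H)$ values of $q$ with $|b|\le H$. Moreover, $ab\ne0$ forces $|a|+|b|\ge N/C$. Summing over dyadic $H$, we obtain for every $\varepsilon>0$

$$
\sum_{P'\in\mathcal L\setminus\{P\}}\frac1{|a|+|b|}\ll1,\qquad
\sum_{ab\ne0,\ |a|+|b|\le\varepsilon N^2}\frac1{|a|+|b|}\ll\sqrt\varepsilon. \tag{8}
$$

Call $P'\in\mathcal L$ a *partner* of $P\in\mathcal M$ if $b\ne0$ and $\alpha'=-a/b\in J$. For a partner, $|a|\asymp|b|$ and

$$
d_{P'}:=\sigma(E_P-E_{P'})=-\sigma b(\alpha-\alpha').
$$

For every other $P'\in\mathcal L\setminus\{P\}$ and all $\alpha\in I$ we have $|E_{P'}-E_P|\gg|a|+|b|$.

Now let $\alpha\in I$ be irrational, and let $\mathbf R$ be a nodal point of $\psi_P$ outside the *wall layer*

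$$
\min(u,\pi-u,v,\pi-v)<1/(Nt^2).
$$

Apply (5) with $z=E_P$ and $z_0=-X$. The term of $P$ itself vanishes, and the remaining contributions are as follows.

- By (6), $\xi(\mathbf R;-X)=D+O(\ln t)$.
- Each mode outside $\mathcal L$ contributes $O(X/(X+E_{P'})^2)$, in total $O(1)$.
- The terms $1/(E_{P'}+X)$ with $P'\in\mathcal L$ add up to $O(1)$.
- The terms $1/(E_{P'}-E_P)$ of the non-partners in $\mathcal L$ add up to $O(1)$, by (8).

Hence

$$
\sigma A\,\xi(\mathbf R;E_P)=At-\sum_{\text{partners}}\frac{w_{P'}}{d_{P'}}+O(\ln t). \tag{9}
$$

At fixed $(u,v)$, the sum is a rational function of $\alpha$ with residues $-\sigma w_{P'}/b$.

Boole's identity [10] states that for $c_j>0$ and $s>0$, the set on which $\sum c_j/(\alpha-\alpha_j)>s$ has measure $\sum c_j/s$. The same holds for the set on which the sum is below $-s$. Separating positive and negative residues, we get for arbitrary real $c_j$

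$$
\Big|\Big\{\alpha:\Big|\sum_j\frac{c_j}{\alpha-\alpha_j}\Big|>s\Big\}\Big|\le\frac4s\sum_j|c_j|. \tag{10}
$$

## 5. Patterns of nearly degenerate states at high frequency

### 5.1. Triplets are rare

Let $g_P(\alpha)$ be the number of other modes with energy within $\delta$ of $E_P$, and put

$$
W=\int_J\sum_{P\in\mathcal M}g_P\,\mathbf 1[g_P\ge2]\,d\alpha .
$$

We show that

$$
\lim_{\delta\to0}\ \limsup_{N\to\infty}\frac{W}{\delta N^2}=0. \tag{11}
$$

Let $\delta$ be small. Two modes that come within $3\delta$ of each other for some $\alpha\in J$ have $ab\ne0$ and $|a|\asymp|b|$. They stay this close on a set of $\alpha$ of measure at most $6\delta/|b|$.

Fix $\kappa>0$. Call a pair of modes *parallel* if $|b|<\kappa N^2$, and a triple *transversal* if it contains no parallel pair. Suppose the window $[(l-1)\delta,(l+2)\delta]$, $l\in\mathbb Z$, contains $S\ge3$ modes of $\mathcal L$, forming $S_2$ parallel pairs and $S_3$ transversal triples. Then $\binom S3\le S_3+(S-2)S_2$, and so

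$$
S(S-1)\le6(S_2+S_3).
$$

The modes with $E_P\in[l\delta,(l+1)\delta)$ contribute at most $S(S-1)$ to the integrand of $W$, and nothing if $S<3$. Each pair or triple lies in at most four windows. Integrating over $\alpha$ and using (8) for the parallel pairs, we find

$$
W\ll\delta\sqrt\kappa\,N^2+\frac{\delta}{\kappa N^2}\,\mathcal T. \tag{12}
$$

Here $\mathcal T$ counts the transversal triples in $\mathcal L$ whose energies lie within $3\delta$ of each other for some $\alpha\in J$.

Label such a triple $(p_i,q_i)$ so that $q_1<q_0<q_2$, and set

$$
Q_\tau(\mathbf x)=(1-\tau)x_1^2+\tau x_2^2-x_0^2,\qquad \tau_0=\frac{q_0^2-q_1^2}{q_2^2-q_1^2}.
$$

Then $Q_{\tau_0}(\mathbf q)=0$. Hence $Q_{\tau_0}(\mathbf p)$ equals the same linear combination of the three energies, and $|Q_{\tau_0}(\mathbf p)|\le3\delta$. Transversality gives

$$
\tau_0,\ 1-\tau_0\gg\kappa,\qquad |p_1^2-p_2^2|,\ |q_1^2-q_2^2|\gg\kappa N^2 .
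$$

For $|\tau-\tau_0|\le\delta/(CN)^2$, both $|Q_\tau(\mathbf p)|$ and $|Q_\tau(\mathbf q)|$ are at most $4\delta$.

Let $r(\tau)$ be the counting function of the Appendix, with size $T=CN$, tolerance $4\delta$ and a parameter $\kappa'\asymp\kappa$. Each triple gives a pair $(\mathbf p,\mathbf q)$ counted by $r(\tau)^2$ on the whole interval just described. By (A.1), for large $N$,

$$
\mathcal T\ll\frac{N^2}{\delta}\int_{\kappa'}^{1-\kappa'}r(\tau)^2\,d\tau\ll_\kappa\delta N^4 .
$$

So (12) gives $\limsup W/(\delta N^2)\ll\sqrt\kappa+O_\kappa(\delta)$. Letting $\delta\to0$ and then $\kappa\to0$ proves (11).

### 5.2. Reduction to two poles

Fix a small $\varepsilon>0$, and put $\theta=\varepsilon^{1/4}$ and $\ell=\delta/(2C^2N^2)$. Changing $\alpha$ by $\ell$ changes the energy difference of two modes of $\mathcal L$ by at most $\delta/2$.

Call a partner $P'$ of $P$ *crowded* if, at $\alpha=\alpha'$, a third mode lies within $\delta/2$ of $E_P$. In that case, for all $\alpha\in J$ within $\ell$ of $\alpha'$, the mode $P'$ is counted in $g_P$ and $g_P\ge2$. There are therefore at most $W/\ell$ crowded pairs $(P,P')$. By (11) we can fix $\delta=\delta(\varepsilon)$ so that this number is at most $\varepsilon^2N^4$ for large $N$.

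Call a partner *good* if it is not crowded and $|b|\ge\varepsilon N^2$, and *bad* otherwise. Together with (8) we obtain

$$
\mu_P:=\sum_{\text{bad}}\frac1{|b|},\qquad \sum_{P\in\mathcal M}\mu_P\ll\sqrt\varepsilon\,N^2. \tag{13}
$$

Now fix $P$ and a nodal point $(u,v)$ outside the wall layer. From here on, $N$ and $t$ are large in terms of $\varepsilon$.

*Bad partners.* By (10), their sum in (9) is at most $\theta t$ in modulus, outside a set of $\alpha$ of measure $O(\mu_P/(\theta t))$.

*Good partners.* Write their sum as $F=\sum c_j/(\alpha-\alpha_j)$. The poles are $\ell$-separated, since otherwise they would be crowded. Also $|c_j|\le4/(\varepsilon N^2)\ll_\varepsilon\ell$. The function $F_\ell=\sum c_j/(\alpha-\alpha_j+i\ell)$ therefore satisfies

$$
\int_{\mathbb R}|F_\ell|^2d\alpha=\sum_{j,k}\frac{4\pi\ell\,c_jc_k}{(\alpha_j-\alpha_k)^2+4\ell^2}\ll\frac1\ell\sum_jc_j^2\ll_\varepsilon1 .
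$$

Let $*$ denote the good partner whose pole is nearest to $\alpha$, and read $w_*/d_*$ as $0$ if there is no good partner. The identity

$$
\frac1x-\operatorname{Re}\frac1{x+i\ell}=\frac{\ell^2}{x(x^2+\ell^2)}
$$

and the separation of the poles give

$$
F=w_*/d_*+\operatorname{Re}F_\ell+O_\varepsilon(1).
$$

By Chebyshev's inequality, $|F_\ell|\le\theta t$ outside a set of measure $O_\varepsilon(t^{-2})$. Outside the two exceptional sets, (9) becomes

$$
\big|\sigma A\xi(\mathbf R;E_P)-(At-w_*/d_*)\big|\le3\theta t. \tag{14}
$$

*Borderline values.* Suppose that $|w_{P'}/d_{P'}-At|\le3\theta t$ for some partner. Then $|\alpha-\alpha'|\ll1/t$, so $A(\alpha)t=A(\alpha')t+O(1)$. This confines $d_{P'}$ to a fixed interval of length $O(\theta/t)$, and $\alpha$ to one of length $O(\theta/(t|b|))$. By (8), the union of these intervals has measure $O(\theta/t)$.

Outside this union as well, (14) shows that $\mathbf R$ lies on a bridge if and only if $w_*/d_*>At$.

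*Identification of the neighbour.* Call a mode $P'$ *active* if $0<At\,\sigma(E_P-E_{P'})<4$. Only partners can be active, and each is active on a set of measure $O(1/(t|b|))$. So we may exclude, at the cost of measure $O(\mu_P/t)$, all $\alpha$ at which a bad partner is active.

If a good partner is active, then $|\alpha-\alpha'|\ll1/(\varepsilon tN^2)$, which is less than $\ell/4$. It is therefore the partner $*$. Since it is not crowded, all other modes are more than $\delta/4$ away from $E_P$. Thus it is the only active mode, and it equals $\hat P$.

Each of the inequalities $w_*/d_*>At$ and $w_{\hat P}>At\Delta_P$ makes the mode concerned active, so they are equivalent. We conclude that rule (1) holds at $(u,v)$ for all $\alpha\in I$ outside a set of measure

$$
O\Big(\frac{\theta+\mu_P/\theta}{t}\Big)+O_\varepsilon(t^{-2}). \tag{15}
$$

### 5.3. Averaging along the nodal lines

Let $\nu_V$ and $\nu_H$ be the uniform probability measures on the vertical and horizontal nodal lines of $P$, omitting either one if that family is empty. In the coordinates $(u,v)$ they do not depend on $\alpha$, and normalized nodal length is a convex combination of them. The wall layer has measure $O(t^{-2})$ for both.

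Integrating (15) against $\nu_V+\nu_H$ and using (13), we get

$$
\sum_{P\in\mathcal M}\int_Ie_P\,d\alpha\ll\frac{\varepsilon^{1/4}N^2}{t}+O_\varepsilon\Big(\frac{N^2}{t^2}\Big).
$$

The window $(X,2X]$ contains $\asymp N^2$ modes and $\varepsilon$ is arbitrary. This proves the first part of (2).

On the vertical lines, $u=j\pi/n$ with $1\le j<n$, and $v$ is uniform. Hence $qv$ is uniform modulo $\pi$. If $j=0$ is included, $pu$ is uniform modulo $\pi$ on $n/\gcd(n,p)$ equally spaced points. For fixed $V$, the condition $4\sin^2U\sin^2V>s$ defines an interval in $U$. Therefore, uniformly in $s\ge0$,

$$
|\nu_V(w_{P'}>s)-h(s)|\ll\frac{\gcd(n,p)}n,\qquad\text{and likewise}\qquad|\nu_H(w_{P'}>s)-h(s)|\ll\frac{\gcd(m,q)}m .
$$

We apply this with $P'=\hat P$ and $s=At\Delta_P$. The errors vanish unless $\hat P$ is active.

Let $\mathrm d(n)$ be the number of divisors of $n$, so that $\sum_{p\le CN}\gcd(n,p)\le CN\,\mathrm d(n)$. Summing over the partners that can be the active neighbour, bad and good separately, gives

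$$
\int_I|B_P-h(At\Delta_P)|\,d\alpha\ll\int_Ie_P\,d\alpha+\frac{\mu_P}t+\frac1{\varepsilon t}\Big(\frac{\mathrm d(n)}n+\frac{\mathrm d(m)}m\Big).
$$

The last term sums over $\mathcal M$ to $O(N\ln^2N/(\varepsilon t))$. With (13), this proves the second part of (2).

### 5.4. Distribution of the broken fraction

Put $\phi(s)=\Phi(h(s))$ for $s>0$ and $\phi(s)=0$ for $s\le0$. Then $\phi$ vanishes for $s\ge4$. By Section 5.2,

$$
\Big|\phi(At\Delta_P)-\sum_{P'\ne P}\phi\big(At\,\sigma(E_P-E_{P'})\big)\Big|
$$

is at most $2\sup|\phi|$ times the number of active bad partners. Its integral over $I$ is therefore $O_\Phi(\mu_P/t)$. Using (2), (13) and the Lipschitz property of $\Phi$, we obtain

$$
t\,\langle\Phi(B_P)\rangle-t\,\Big\langle\sum_{P'\ne P}\phi\big(At\,\sigma(E_P-E_{P'})\big)\Big\rangle\to0\quad\text{in }L^1(I). \tag{16}
$$

Let $\rho=A/4\pi$ be the mean level density. In our normalization, Theorem 2 of Blomer and Radziwiłł [13] reads as follows. Fix $\eta'>0$. For almost every $\alpha$, the number of pairs among the values $n^2+\alpha m^2\le X$, with $n\ge1$ and $m\ge0$, whose difference lies in $(0,\Delta]$ is

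$$
(1+o(1))\,\rho^2X\Delta,\qquad\text{uniformly for }X^{-1+\eta'}\le\Delta\le1 .
$$

Subtract these counts at $2X\pm1$ and $X\mp1$ to obtain upper and lower bounds for our window. The $O(N)$ values with $m=0$ are not Dirichlet levels and must be removed. Since (8) holds for them as well, the number of pairs involving them has integral $O(N\Delta)$ over $I$, which is negligible.

The window contains $(1+o(1))\rho X$ modes. Taking $\Delta=s/(At)$ with fixed $s>0$, and $\eta'=\eta/2$, we find

$$
t\,\Big\langle\#\{P':0<At\,\sigma(E_P-E_{P'})\le s\}\Big\rangle\longrightarrow\frac{\rho s}A=\frac s{4\pi}\quad\text{in measure on }I .
$$

On $(0,4]$ the function $\phi$ is a uniform limit of step functions. Hence the second term in (16) tends in measure to $(4\pi)^{-1}\int_0^4\phi$. This proves (3) and completes the proof of Theorem 2.

### 5.5. Comparison with the two-pole picture

In [6], bridges are expected when a resonance shift exceeds the level spacing. Rule (1) is the precise form of that expectation. The relevant quantities are the first-order shift of the neighbour at the nodal point and the individual gap. By (2), the error of the rule is asymptotically negligible compared with the lost length (4). Only a neighbour on one side matters, in agreement with the observation in [6] that one member of a doublet keeps its nodal lines.

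By Theorem 1, the missing pieces can be recovered from the same measurement. For example, if $\sigma=+1$, then $\lambda_{j-1}=E_j$ on the bridges of level $j$. They reappear as ridges on which the pattern of level $j-1$ reaches its largest possible value, $E_j-E_{j-1}$.

Theorem 2 concerns a single scatterer of zero width. It holds in measure with respect to $\alpha$, so it says nothing about a prescribed rectangle, such as that of [6], for which $\alpha$ is rational. Since $t$ may grow arbitrarily slowly, it covers the limit $X\to\infty$ followed by $|D|\to\infty$. It does not give the limit at fixed $D$. There the Cauchy distribution [11] suggests $\langle B_P\rangle\to\pi^{-1}\arctan(1/(4|D|))$, which is consistent with (4) but is not proved here.

## Appendix. Lattice points near a family of cones

Let $0<\kappa<1/2$ and $0<\delta<1$. Let $r(\tau)$ count the integer vectors $\mathbf x=(x_0,x_1,x_2)$ with

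$$
1\le x_i\le T,\qquad |x_1^2-x_2^2|\ge\kappa T^2,\qquad |Q_\tau(\mathbf x)|\le\delta .
$$

We prove that

$$
\limsup_{T\to\infty}\ T^{-2}\int_\kappa^{1-\kappa}r(\tau)^2\,d\tau\ll_\kappa\delta^2. \tag{A.1}
$$

The passage to averages over lattices follows Eskin, Margulis and Mozes [15]. All constants below may depend on $\kappa$. After replacing $\kappa$ by $\kappa/4$, we may assume that $T$ is a power of $2$.

**Reduction to lattices.** Put $\chi=\tau(1-\tau)$ and $\bar x=(1-\tau)x_1+\tau x_2$. For real $s$ define the linear forms

$$
Y_1=x_0+\bar x,\qquad Y_2=x_2-x_1-sY_1,\qquad Y_3=\frac{x_0-\bar x}{\chi}-2s(x_2-x_1)+s^2Y_1 .
$$

Direct computation gives

$$
Q_\tau=\chi\,(Y_2^2-Y_1Y_3),\qquad \partial_sY_2=-Y_1,\qquad \partial_sY_3=-2Y_2. \tag{A.2}
$$

Let $\mathbf e_1,\mathbf e_2,\mathbf e_3$ be the basis with $Y_i(\mathbf e_j)=\delta_{ij}$. Let $\Pi(\tau,s)$ be the value of $\partial_\tau Q_\tau=x_2^2-x_1^2$ at $\mathbf x=\mathbf e_1$. Differentiating (A.2) in $\tau$ gives

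$$
(\partial_\tau Y_3)(\mathbf e_1)=-\Pi/\chi. \tag{A.3}
$$

The lattice

$$
\Lambda_T(\tau,s)=\{(Y_1/T,\ Y_2,\ TY_3)(\mathbf x):\mathbf x\in\mathbb Z^3\}
$$

has covolume $2/\chi\asymp1$. We consider it on the compact set

$$
\mathcal U=\{\kappa\le\tau\le1-\kappa,\ \ |s|\le2\kappa^{-3/2},\ \ |\Pi|\ge\kappa/5\},
$$

whose slices at fixed $\tau$ we denote by $\mathcal U_\tau$.

A vector counted by $r(\tau)$ has $\kappa^{3/2}T\le Y_1\le2T$. Let $s$ lie within $1/T$ of $(x_2-x_1)/Y_1$. Then $|Y_2|\le2$, and $Y_3=O(1/T)$ by (A.2). Thus $\mathbf x=Y_1\mathbf e_1+O(1)$ and $x_2^2-x_1^2=Y_1^2\,\Pi+O(T)$. It follows that $(\tau,s)\in\mathcal U$ for large $T$.

The corresponding point of $\Lambda_T(\tau,s)$ lies in the set

$$
\kappa^{3/2}\le z_1\le2,\qquad |z_2|\le2,\qquad |z_2^2-z_1z_3|\le2\delta/\kappa,
$$

which has volume $O(\delta)$. Choose a continuous function $0\le f\le1$ that equals $1$ on this set, is supported in a fixed ball, and has $\int f\ll\delta$. With $\tilde f(\Lambda)=\sum_{\mathbf z\in\Lambda\setminus\{0\}}f(\mathbf z)$, we obtain

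$$
r(\tau)\le\frac T2\int_{\mathcal U_\tau}\tilde f(\Lambda_T(\tau,s))\,ds. \tag{A.4}
$$

**Large values of $\tilde f$.** Let $\Lambda$ have covolume $\asymp1$ and successive minima $\omega_1\le\omega_2\le\omega_3$. Then

$$
\tilde f(\Lambda)\ll\prod_i(1+1/\omega_i)\ll1+1/\omega_1+\omega_3,
$$

and $1/\omega_3$ is comparable to the length of the shortest dual vector. Hence $\tilde f\ll M$, for $M\ge1$, unless $\Lambda$ or its dual has a nonzero vector of length at most $1/M$. Let $M$ be large.

A short vector of $\Lambda_T(\tau,s)$ comes from some $\mathbf x\in\mathbb Z^3\setminus\{0\}$ with

$$
|Y_1|\le T/M,\qquad |Y_2|\le1/M,\qquad |Y_3|\le1/(TM).
$$

Then $\mathbf x=Y_1\mathbf e_1+O(1/M)$ and $|Y_1|\asymp|\mathbf x|\ll T/M$.

Fix $\mathbf x$ and consider the map $(\tau,s)\mapsto(Y_2(\mathbf x),Y_3(\mathbf x))$. By (A.2) and (A.3), its Jacobian at these points of $\mathcal U$ is

$$
-Y_1^2\,\Pi/\chi+O(|\mathbf x|/M),
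$$

which has modulus $\gg|\mathbf x|^2$. The map is rational of bounded degree, so by Bézout's theorem each value has $O(1)$ nondegenerate preimages. The values in question lie in a rectangle of area $4/(TM^2)$. Hence the set of such $(\tau,s)$ has measure $O(|\mathbf x|^{-2}T^{-1}M^{-2})$. Summing over $0<|\mathbf x|\ll T/M$ gives $O(M^{-3})$.

A short dual vector comes from a nonzero integer covector $\mathbf k$ with

$$
|\mathbf k(\mathbf e_1)|\le1/(TM),\qquad |\mathbf k(\mathbf e_2)|\le1/M,\qquad |\mathbf k(\mathbf e_3)|\le T/M .
$$

Now $\mathbf k=\mathbf k(\mathbf e_3)Y_3+O(1/M)$. Use $Y_3(\partial\mathbf e_j)=-(\partial Y_3)(\mathbf e_j)$ together with (A.2) and (A.3). The Jacobian of $(\tau,s)\mapsto(\mathbf k(\mathbf e_1),\mathbf k(\mathbf e_2))$ is then

$$
2\,\mathbf k(\mathbf e_3)^2\,\Pi/\chi+O(|\mathbf k|/M).
$$

The same count again gives measure $O(M^{-3})$.

Thus $\tilde f>M$ only on a subset of $\mathcal U$ of measure $O(M^{-3})$, and uniformly in $T$,

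$$
\iint_{\mathcal U}\tilde f^{\,2}\,\mathbf 1[\tilde f>M]\,d\tau\,ds\ll1/M. \tag{A.5}
$$

**Bounded values of $\tilde f$.** We have

$$
\Lambda_T(\tau,s)=\operatorname{diag}(1/T,1,T)\,u_s\,\Lambda_1(\tau,0),
$$

where $\{u_s\}$ is the unipotent subgroup of $SO(z_2^2-z_1z_3)^\circ$ expanded by the diagonal factor. For irrational $\tau$, the form $Q_\tau$ is not a multiple of a rational form. By Dani and Margulis [16], the orbit of $\Lambda_1(\tau,0)$ under this orthogonal group is then dense among the lattices of the same covolume.

For such an orbit, Shah's theorem [17, Theorem 1.4] states that the image of any absolutely continuous probability measure in $s$ converges weakly, as $T=2^j\to\infty$, to the invariant probability measure on the space of lattices. By Siegel's formula [18], the invariant mean of $\tilde f$ is $\int f$ divided by the covolume. Since $\min(\tilde f,M)$ is bounded and continuous,

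$$
\lim_{T\to\infty}\int_{\mathcal U_\tau}\min(\tilde f,M)\,ds\ll\delta
$$

for every irrational $\tau$, with a constant independent of $\tau$ and $M$.

Insert this in (A.4), using dominated convergence in $\tau$. For the remaining part use (A.5) and the Cauchy–Schwarz inequality. The result is

$$
\limsup_{T\to\infty}T^{-1}\|r\|_{L^2(\kappa,1-\kappa)}\ll\delta+M^{-1/2}.
$$

Letting $M\to\infty$ proves (A.1).
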